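\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\vk{\varkappa}
\def\R{\mathbb{R}}
\def\U{\mathcal U}
\def\En{\mathcal E}
\def\PP{\mathcal P}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\Hm{\mathcal H^{N-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\title[Coexistence and the shape of the habitat]{Coexistence of strongly competing species and the shape of the habitat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $k$ strongly competing species in a homogeneous habitat with null Dirichlet conditions. In a convex or $C^2$ domain, and for large growth rates, all the species can occupy a positive fraction of the habitat in a global minimizer of the energy if and only if the domain is not its own Cheeger set. The criterion does not depend on $k$. Local minimizers containing arbitrarily many species exist in every domain with connected analytic boundary, and in every planar convex $C^2$ domain, with the single exception of the ball.
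\end{abstract}

\maketitle

\section{Introduction}

Consider $k$ populations in a bounded domain $\Omega\subset\R^N$, $N\ge2$, surrounded by a hostile region. Let $u_i$ be the density of the $i$-th population, $f_i$ its growth law, and $F_i(s)=\int_0^sf_i$. In the variational theory of segregation of Conti, Terracini and Verzini \cite{CTV}, one minimizes
\[
\En(U)=\sum_{i=1}^kJ_i(u_i),\qquad J_i(u)=\int_\Omega\Big(\frac12|\nabla u|^2-F_i(u)\Big)dx,
\]
over the class of segregated states
\[
\U=\big\{U=(u_1,\dots,u_k)\in[H^1_0(\Omega)]^k:\ u_i\ge0,\ u_iu_j=0\text{ for }i\ne j\big\}.
\]
This problem is the limit, as the competition rate $\vk$ tends to infinity, of the system
\begin{equation}\label{eq:sys}
-\Delta u_i=f_i(u_i)-\vk\,u_i\sum_{j\ne i}u_j^2\ \text{ in }\Omega,\qquad u_i=0\ \text{ on }\partial\Omega.
\end{equation}
Nothing in these problems forces a given species to be present. The basic question is therefore for which habitats, and for which laws, all the species survive.

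Stable or minimal coexistence states are known when the habitat has bottlenecks \cite{MM,CF1,CF2}, or when the species have separate favourable regions \cite{KoW}. With Neumann conditions, two competitors cannot stably segregate in a convex domain \cite{KW}. Positive solutions of the Dirichlet problem have also been constructed by degree and perturbation arguments, rather than by minimization; see \cite{DD,LT}. Conti and Felli \cite{CF3} proved that identical species never coexist in a global minimizer on $\U$, and asked whether different laws can produce coexistence. Adapting an example of Sweers \cite{Sw}, they showed that at least two species can survive if $\Omega$ has a sufficiently sharp vertex. For $k\ge3$ they obtained full coexistence only at finite $\vk$, with laws that degenerate as $\vk\to\infty$.

The answer to their question depends on the habitat. In a ball it is negative, whatever the laws.

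\begin{theorem}\label{th:ball}
Let $\Omega$ be a ball, and let each $F_i$ be continuous and bounded above, with $F_i(0)=0$. Then every global minimizer of $\En$ on $\U$ has at most one nonzero component.
\end{theorem}

Our main purpose is to locate the border between this behaviour and coexistence. For global minimizers and large growth rates, the border is given by the Cheeger problem. If some subset of $\Omega$ has a smaller ratio of perimeter to volume than $\Omega$, then \emph{any number} of species can coexist, each on a definite portion of the habitat; otherwise not even two can do so (Theorem \ref{th:global}). No corner or bottleneck is needed: an ellipse with axes in the ratio $2:1$ is enough. Under a strict form of the opposite condition, all species but one vanish identically (Theorem \ref{th:ext}).

For local minimizers the obstruction is much smaller. Among domains with connected analytic boundary, and among planar convex $C^2$ domains, the ball is the only one that does not support arbitrarily many species (Theorems \ref{th:local} and \ref{th:rigid}). For $k=2$ this concerns sign-changing local minimizers of a scalar Dirichlet problem. These do not exist in balls \cite{LN} and were known to exist in particular convex domains \cite{Sw}; see also \cite{DG}. We find that they exist in all the other domains of these two classes. In the same domains, the classical two-species Lotka--Volterra system has stable coexistence states under arbitrarily strong competition.

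The proofs use a sharp interface limit of the kind studied in \cite{Mo,Ba,ORS}, and the method of Kohn and Sternberg \cite{KS} for local minimizers. For $k=2$ the limit energy is the one that governs the existence of capillary surfaces \cite{G1,Fi}. In \cite{Sw,CF3} a weak species settles in a corner of $\Omega$. The main new point here is that \emph{two coexisting species create such a niche themselves}. A dilation argument shows that their interface must reach $\partial\Omega$, and at a contact point their territories cannot both resist every invader. This is close in spirit to the absence of multiple points for shape subsolutions \cite{BV}, and it allows us to add the species one at a time.

\section{Assumptions and main results}

Throughout, $\Omega$ is a bounded connected open set with Lipschitz boundary.

\medskip\noindent{\bf Assumptions on $f_i$.} Fix $g\in C^1([0,\infty))$, extended by zero on $(-\infty,0)$, such that
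\begin{itemize}
\item[(G1)] $g(0)=0$ and $g'(0)=1$;
\item[(G2)] $g>0$ on $(0,1)$, $g<0$ on $(1,\infty)$, and $g'(1)<0$.
\end{itemize}
The model case is the logistic law $g(s)=s(1-s)$. Each species has a growth rate $r_i>0$ and a carrying capacity $\beta_i>0$, and
\[
f_i(s)=r_i\beta_i\,g(s/\beta_i).
\]
By scaling, large growth rates are equivalent to a large habitat. On nonnegative $k$-tuples in $[H^1_0(\Omega)]^k$ we define
\[
I_\vk(U)=\En(U)+\frac\vk2\sum_{i<j}\int_\Omega u_i^2u_j^2\,dx,\qquad 0<\vk<\infty,
\]
and we let $I_\infty=\En$ on $\U$ and $I_\infty=+\infty$ elsewhere. Local minimizers are understood to have finite energy and to be minimal in an $L^1$-neighbourhood. For finite $\vk$ they solve \eqref{eq:sys}.

\medskip\noindent{\bf Description of the domain.} Let $P$ denote the perimeter in $\R^N$. The Cheeger constant of $\Omega$ is
\[
h(\Omega)=\min\big\{P(A)/|A|:\ A\subset\Omega,\ |A|>0\big\},
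\]
and the minimizers are called Cheeger sets. For an open set $K$ of class $C^2$, let $H_K$ be the sum of the principal curvatures of $\partial K$, positive for balls.

\begin{theorem}\label{th:global}
Let $\Omega$ be convex or of class $C^2$, and let $k\ge2$. The following are equivalent:
\begin{itemize}
\item[(a)] $h(\Omega)<P(\Omega)/|\Omega|$;
\item[(b)] there are parameters $(r^n,\beta^n)$, with $r_i^n\to\infty$ and $r_i^n/r_j^n$ bounded for all $i,j$, and corresponding global minimizers $U^n$ of $\En$ on $\U$, such that $\liminf_n\int_\Omega u_i^n/\beta_i^n>0$ for every $i$.
\end{itemize}
Moreover, if {\rm(a)} holds, there is $\eta>0$ with the following property. For every $R>0$ there are a nonempty open set $\mathcal O\subset(R,\infty)^k\times(0,\infty)^k$ and $\vk_0<\infty$ such that, for $(r,\beta)\in\mathcal O$ and $\vk\in[\vk_0,\infty]$, every global minimizer of $I_\vk$ satisfies
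\[
\int_\Omega u_i\,dx>\eta\beta_i,\qquad i=1,\dots,k.
\]
\end{theorem}

When (a) fails, this leaves room for species living on very small sets, or having very different growth rates. The next result excludes both possibilities under a strict inequality.

\begin{theorem}\label{th:ext}
Let $\Omega$ be of class $C^2$. Assume that $\Omega$ is its only Cheeger set and that $\max H_\Omega<h(\Omega)$. There is $R=R(\Omega,g)$ such that, for every $k$, all $r_i\ge R$ and all $\beta_i>0$, each global minimizer of $\En$ on $\U$ has exactly one nonzero component. The same holds for $I_\vk$ if $\vk\ge\vk_0(r,\beta)$.
\end{theorem}

A bounded convex domain has a unique Cheeger set. It coincides with $\Omega$ exactly when $\Omega$ is of class $C^{1,1}$ and $\|H_\Omega\|_\infty\le P(\Omega)/|\Omega|$; see \cite{G1,ACC,AC}. This makes the threshold explicit.

\begin{corollary}
Let $\Omega$ be convex. If $\Omega$ is not $C^{1,1}$, or if $\|H_\Omega\|_\infty>P(\Omega)/|\Omega|$, then the coexistence statement of Theorem \ref{th:global} holds for every $k$. If $\Omega$ is $C^2$ and $\max H_\Omega<P(\Omega)/|\Omega|$, then the extinction statement of Theorem \ref{th:ext} holds.
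\end{corollary}

For ellipses the transition occurs when the ratio of the axes is about $1.635$. For local minimizers we use a different condition:
\begin{itemize}
\item[(B)] $\Omega$ is of class $C^2$ and contains a nonempty open set $K$ of class $C^2$ with $\max H_K<\max H_\Omega$.
\end{itemize}

\begin{theorem}\label{th:local}
Assume {\rm(B)}.
\begin{itemize}
\item[(i)] For every $k\ge2$ there are a nonempty open set $\mathcal O$ of parameters and $\vk_0<\infty$ such that, for $(r,\beta)\in\mathcal O$ and $\vk\in[\vk_0,\infty]$, the energy $I_\vk$ has a local minimizer with $k$ nonzero components.
\item[(ii)] Let $k=2$, $g(s)=s(1-s)$ and $(r,\beta)\in\mathcal O$. For all large $\vk$, the Lotka--Volterra system
\begin{equation}\label{eq:LV}
\partial_tu_i-\Delta u_i=f_i(u_i)-\vk\,u_1u_2\ \text{ in }\Omega,\qquad u_i=0\ \text{ on }\partial\Omega,
\end{equation}
has a Lyapunov stable steady state with both components positive.
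\end{itemize}
\end{theorem}

\begin{theorem}\label{th:rigid}
Condition {\rm(B)} holds if $\Omega$ is $C^\infty$ and the set of maximum points of $H_\Omega$ is $\Hm$-negligible. If $\partial\Omega$ is connected and real analytic, or if $\Omega\subset\R^2$ is convex and $C^2$, then the following are equivalent:
\begin{itemize}
\item[(a)] $\Omega$ is not a ball;
\item[(b)] $\Omega$ satisfies {\rm(B)};
\item[(c)] for every $k\ge2$ there are parameters for which $\En$ has a local minimizer on $\U$ with $k$ nonzero components;
\item[(d)] this is true for $k=2$.
\end{itemize}
\end{theorem}

\begin{remark}
a) In our construction the quantities $r_i\beta_i^2$ are close to each other, so a larger carrying capacity is paid for by slower growth. Some difference between them is necessary. If $r_i\beta_i^2=r_j\beta_j^2$, $\beta_j<\beta_i$ and $u_i\not\equiv0$, then replacing $(u_i,u_j)$ by $(0,u_j+\beta_ju_i/\beta_i)$ lowers $\En$. In the family of laws used in \cite{CF3}, $r_i\beta_i^2$ is the same for all $i\ge2$. With distinct density scales, that family therefore never gives more than two survivors.

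b) We do not claim that the Cheeger condition is necessary at moderate growth rates. We also leave open whether a ball admits local minimizers with three or more species.
\end{remark}

\section{Preliminary results}

All sets below have finite perimeter unless they are level sets, and are identified up to null sets. We refer to \cite{AFP,Mag} for their properties, including
\begin{equation}\label{eq:submod}
P(A\cup E)+P(A\cap E)\le P(A)+P(E).
\end{equation}
For $A\subset\Omega$ we have $P(A)=P(A;\Omega)+T(A)$, where $T(A)=\Hm(\partial^*A\cap\partial\Omega)$ is additive on disjoint sets and $T(\Omega)=P(\Omega)$. Since $\Omega$ is connected, $P(A;\Omega)>0$ whenever $0<|A|<|\Omega|$.

The minimum problems for $I_\vk$ considered below have solutions by the direct method. Their minimizers satisfy $0\le u_i\le\beta_i$, because truncation at $\beta_i$ would otherwise lower the energy. We put
\[
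m_i=\inf\{J_i(u):u\in H^1_0(\Omega),\ u\ge0\}\le0.
\]

\begin{lemma}\label{l:excl}
Let $U$ minimize $\En$ on $\U$, and let $\theta_i=|\{u_i>0\}|/|\Omega|$. Suppose that $J_i(u_i)>\theta_im_i$ whenever $0<\theta_i<1$. Then $U$ has at most one nonzero component, and that component is positive a.e.
\end{lemma}
\begin{proof}
If $0<\theta_i<1$ for some $i$, then all $\theta_j<1$, and $\En(U)>\sum_j\theta_jm_j\ge\min_jm_j\ge\inf_\U\En$. This is impossible.
\end{proof}

\begin{lemma}\label{l:barrier}
Let $K$ be a bounded open set of class $C^2$, let $K_t=\{x\in K:\dist(x,\partial K)>t\}$, and let $b>\max H_K$. There are $t_0,\delta>0$ such that
\[
P(K_t)\le P(A)+b|K_t\setminus A|
\]
whenever $0\le t\le t_0$, $A\subset K_t$ and $|K_t\setminus A|\le\delta$.
\end{lemma}
\begin{proof}
Let $d=\dist(\cdot,\partial K)$ on $\overline K$, and note that $\max H_K>0$. Choose $t_0>0$ and $\gamma\in(0,b/2)$ such that $d$ is $C^2$ and $-\Delta d\le b-2\gamma$ on $\{d\le3t_0\}$. Let $\psi=\psi_0(d)$, where $\psi_0$ is smooth, $0\le\psi_0\le1$, $\psi_0=0$ on $[0,t_0]$ and $\psi_0=1$ on $[2t_0,\infty)$. Since $\psi_0'$ vanishes where $\psi_0$ does, $|\nabla\psi|\le\gamma+M\psi$ for some $M$.

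The field $z=-(1-\psi)\nabla d$ is the outer normal on $\partial K_t$, and $\dive z\le b-2\gamma+|\nabla\psi|$. Put
\[
S=K_t\setminus A,\qquad X=\int_S|\nabla\psi|\,dx,\qquad Y=\int_{\partial^*S}\psi\,d\Hm.
\]
By the divergence theorem,
\[
(b-2\gamma)|S|+X\ge\Hm(\partial^*S\cap\partial K_t)-P(S;K_t)+Y=P(K_t)-P(A)+Y.
\]
The Sobolev inequality for $\psi\chi_S$ gives $\int_S\psi\le C|S|^{1/N}(X+Y)$. If $MC\delta^{1/N}\le\frac12$, then $X\le\gamma|S|+\frac12(X+Y)$. Thus $X-Y\le2\gamma|S|$, which proves the claim.
\end{proof}

We call $A$ \emph{inward $\Lambda$-minimizing} if $P(A)\le P(E)+\Lambda|A\setminus E|$ for all $E\subset A$. By \eqref{eq:submod}, such a set satisfies
\begin{equation}\label{eq:union}
P(A\cup E)\le P(E)+\Lambda|A\setminus E|\qquad\text{for every }E.
\end{equation}
Applying this repeatedly shows that a finite union of inward $\Lambda$-minimizing sets is inward $\Lambda$-minimizing.

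\begin{lemma}\label{l:contact}
Let $\Omega$ be convex or of class $C^2$. Suppose that $A\subset\Omega$ and $D=\Omega\setminus A$ are both inward $\Lambda$-minimizing. Then each $x\in\partial\Omega$ has a neighbourhood in which $A$ or $D$ is negligible.
\end{lemma}
\begin{proof}
There is $\Lambda_0\ge0$ such that, for every bounded set $E$,
\begin{equation}\label{eq:outer}
P(E\cap\Omega)\le P(E)+\Lambda_0|E\setminus\Omega|.
\end{equation}
For convex $\Omega$ this is classical, with $\Lambda_0=0$. If $\Omega$ is $C^2$, extend its outer normal to a field $z\in C^1_c(\R^N;\R^N)$ with $|z|\le1$. The divergence theorem gives $P(\Omega)\le P(E\cup\Omega)+\|\dive z\|_\infty|E\setminus\Omega|$, and \eqref{eq:submod} yields \eqref{eq:outer}.

Given a bounded set $E$, let $E'=(A\cup E)\cap\Omega$. Since $T(E')\ge T(A)$ and $T(\Omega\setminus E')\le T(D)$,
\[
P(E')-P(A)\ge P(\Omega\setminus E')-P(D)\ge-\Lambda|E'\setminus A|.
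\]
Combining this with \eqref{eq:outer} for $A\cup E$, and then with \eqref{eq:union}, we obtain
\[
P(A)\le P(E)+\max\{\Lambda,\Lambda_0\}\,|A\triangle E|.
\]
Thus $A$ is an almost minimizer of perimeter in the whole space, and so is $D$.

Suppose that both sets have positive measure in every neighbourhood of $x$. So do their complements. Along a common sequence, the blow-ups of $A$ and $D$ at $x$ converge to perimeter minimizing cones having the origin on their boundaries \cite[Chapter 28]{Mag}. Both cones lie in the same half-space $\Pi$, which is supporting or tangent to $\Omega$ at $x$. A nontrivial minimizing cone contained in $\Pi$ equals $\Pi$ \cite[Theorem 15.5]{G2}. This contradicts $A\cap D=\emptyset$.
\end{proof}

\medskip\noindent{\bf The sharp interface limit.} Set
\[
W(s)=\int_s^1g,\qquad\alpha=W(0),\qquad\Phi(s)=\int_0^s\sqrt{2W},\qquad c_0=\Phi(1).
\]
For $v\in H^1_0(\Omega)$ with $0\le v\le1$, extended by zero, define
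\[
E_\eps(v)=\int_{\{v>0\}}\Big(\frac{\eps^2}2|\nabla v|^2+W(v)\Big)dx.
\]
Then
\begin{equation}\label{eq:J}
J_i(\beta_iv)=r_i\beta_i^2\big(E_{\eps}(v)-\alpha|\{v>0\}|\big)\qquad\text{with }\eps=r_i^{-1/2},
\end{equation}
and, by Young's inequality and the coarea formula,
\begin{equation}\label{eq:MM}
E_\eps(v)\ge\eps\int|\nabla\Phi(v)|\,dx=\eps\int_0^1\sqrt{2W(s)}\,P(\{v>s\})\,ds.
\end{equation}
If $\eps_n\to0$ and $E_{\eps_n}(v_n)\le C\eps_n$, then $\Phi(v_n)$ is bounded in $BV(\R^N)$ and $v_n-\chi_{\{v_n>0\}}\to0$ in $L^1$. Hence, along a subsequence, there is $A\subset\Omega$ with
\begin{equation}\label{eq:comp}
v_n\to\chi_A,\quad\chi_{\{v_n>0\}}\to\chi_A\ \text{ in }L^1,\qquad c_0P(A)\le\liminf_n\eps_n^{-1}E_{\eps_n}(v_n).
\end{equation}

Given $\sigma\in(0,\infty)^k$, $b\in\R^k$ and a small $\eps>0$, we choose the parameters by
\begin{equation}\label{eq:par}
r_i=(\sigma_i\eps)^{-2},\qquad r_i\beta_i^2=1+\frac{c_0b_i}{\alpha}\,\eps.
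\end{equation}
For $U\in\U$ with $u_i\le\beta_i$, write $v_i=u_i/\beta_i$ and $\omega_i=\{u_i>0\}$. By \eqref{eq:J},
\begin{equation}\label{eq:Peps}
\begin{split}
\PP_\eps(U)&:=\frac{\En(U)+\alpha|\Omega|}{c_0\eps}\\
&=\sum_{i=1}^k\Big(\frac{r_i\beta_i^2}{c_0\eps}E_{\sigma_i\eps}(v_i)-b_i|\omega_i|\Big)+\frac{\alpha}{c_0\eps}\Big|\Omega\setminus\bigcup_i\omega_i\Big|.
\end{split}
\end{equation}
A \emph{partition} is a $k$-tuple $\A=(A_1,\dots,A_k)$ of disjoint, possibly empty, sets whose union is $\Omega$. We put
\[
\PP(\A)=\sum_{i=1}^k\big(\sigma_iP(A_i)-b_i|A_i|\big).
\]

\begin{lemma}\label{l:gamma}
Let $\eps_n\to0$, $\sigma^n\to\sigma\in(0,\infty)^k$ and $b^n\to b\in\R^k$, with parameters given by \eqref{eq:par}.
\begin{itemize}
\item[(i)] If $\PP_{\eps_n}(U^n)\le C$, then along a subsequence $v_i^n\to\chi_{A_i}$ in $L^1$, where $\A$ is a partition and $\PP(\A)\le\liminf_n\PP_{\eps_n}(U^n)$.
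\item[(ii)] For every partition $\A$ there are $U^n\in\U$ with $0\le v_i^n\le1$, $v_i^n\to\chi_{A_i}$ in $L^1$, and $\PP_{\eps_n}(U^n)\to\PP(\A)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{eq:comp} and \eqref{eq:Peps}.

By \cite{BCG}, every partition is an $L^1$ limit of polyhedral partitions, with convergence of each $P(A_i;\Omega)$. Here polyhedral means that the interfaces coincide, up to $\Hm$-null sets, with $S\cap\Omega$, where $S$ is a finite union of $(N-1)$-simplices. Traces are continuous under this convergence \cite[Theorem 3.88]{AFP}, so each $P(A_i)$ converges too. It therefore suffices to prove (ii) for a polyhedral partition.

Let $\Gamma=\partial\Omega\cup(S\cap\Omega)$, $d=\dist(\cdot,\Gamma)$ and $A_0=\R^N\setminus\overline\Omega$. Each $A_i$ is a union of components of $\R^N\setminus\Gamma$. The Minkowski content of the compact rectifiable set $\Gamma$ equals its measure \cite[3.2.39]{Fe}, so
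\[
\lim_{t\to0}t^{-1}|\{d<t\}|=2\Hm(\Gamma)=\sum_{i=0}^kP(A_i).
\]
Lower semicontinuity of the total variation, applied to $\chi_{A_i}\min\{d/t,1\}$, gives $\liminf_{t\to0}t^{-1}|A_i\cap\{d<t\}|\ge P(A_i)$ for each $i$. Consequently
\begin{equation}\label{eq:mink}
t^{-1}|A_i\cap\{d<t\}|\to P(A_i).
\end{equation}
Given $\gamma>0$, choose $q\in C^1([0,\infty))$ with $q(0)=0$, $0<q\le1$ on $(0,\infty)$, $q=1$ near infinity, and $\int_0^\infty(\frac12q'^2+W(q))\le c_0+\gamma$. Put $v_i^n=\chi_{A_i}\,q(d/(\sigma_i^n\eps_n))$. These functions belong to $H^1_0(\Omega)$, and $\omega_i^n=A_i$. By \eqref{eq:mink},
\[
\limsup_n\eps_n^{-1}E_{\sigma_i^n\eps_n}(v_i^n)\le(c_0+\gamma)\sigma_iP(A_i).
\]
A diagonal argument and (i) complete the proof.
\end{proof}

To treat global and local minimizers together, fix $\delta>0$ and an open set $K\subset\Omega$, possibly empty. Let
\[
\C=\{\A:|K\setminus A_1|\le\delta\},\qquad\rho(U)=\int_K(1-u_1/\beta_1)^+dx.
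\]
The minimizers of $\PP$ on $\C$ form a nonempty compact set in $L^1$. We call $(\sigma,b)$ \emph{coexisting} if all of them satisfy
\begin{equation}\label{eq:good}
|A_i|>0\ \text{ for }i=1,\dots,k,\qquad|K\setminus A_1|<\delta/2.
\end{equation}
The following is the central step of the paper.

\begin{proposition}\label{p:add}
Let $\Omega$ be convex or of class $C^2$, and let $k\ge2$. Every coexisting pair $(\sigma,b)$ for $k$ species extends to a coexisting pair for $k+1$ species.
\end{proposition}
\begin{proof}
Let $c=\min_\C\PP$ for $k$ species, and fix a minimizer $\A$.

\smallskip\noindent{\bf Step 1.} Some $A_i$ is not inward $\Lambda$-minimizing for any $\Lambda$.

Otherwise all the sets $A_i$, and hence all the sets $\Omega\setminus A_i$, are inward $\Lambda$-minimizing for a common $\Lambda$. By Lemma \ref{l:contact}, the interfaces $\partial^*A_i\cap\Omega$ lie in a compact subset of $\Omega$. Choose $Z\in C_c^\infty(\Omega;\R^N)$ with $Z(x)=x$ near this compact set, and let $\Psi_s$ be its flow. For small $|s|$, the partition $\A_s=(\Psi_s(A_i))_i$ belongs to $\C$, the terms $T(A_i)$ do not change, and $\Psi_s(x)=e^sx$ near the interfaces. Hence
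\[
P(\Psi_s(A_i);\Omega)=e^{(N-1)s}P(A_i;\Omega),\qquad\frac d{ds}|\Psi_s(A_i)|=e^{Ns}\int_{\partial^*A_i\cap\Omega}x\cdot\nu\,d\Hm.
\]
It follows that
\[
\PP(\A_s)=C+Le^{(N-1)s}+Be^{Ns},\qquad L=\sum_i\sigma_iP(A_i;\Omega)>0,
\]
for some constants $B$ and $C$. Minimality at $s=0$ gives $(N-1)L+NB=0$. The second derivative at $s=0$ is then $-(N-1)L<0$, a contradiction.

\smallskip\noindent{\bf Step 2.} There is $\Lambda>0$ such that, if $b_{k+1}=-\Lambda$ and $\sigma_{k+1}>0$ is arbitrary, every minimizer for $k+1$ species satisfies the conditions \eqref{eq:good} that concern the first $k$ sets.

If not, take violating minimizers $\A^n$ with $\Lambda_n\to\infty$. Their energy is at most $c$. Thus $|A_{k+1}^n|\to0$, and $P(A_i^n)$ is bounded for $i\le k$. Along a subsequence, the first $k$ sets converge to a partition in $\C$ with energy at most $c$. This partition is a minimizer, so it satisfies \eqref{eq:good}. These conditions are open in $L^1$, which gives a contradiction.

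\smallskip\noindent{\bf Step 3.} With this $\Lambda$, the new species survives if $\sigma_{k+1}$ is small.

Take $i$ from Step 1. For every $\Lambda'>0$ there is $S\subset A_i$ with
\[
P(A_i\setminus S)+\Lambda'|S|<P(A_i).
\]
In particular $|S|<P(A_i)/\Lambda'$. Choose $\Lambda'$ so large that $|S|<\delta/2$ and $\sigma_i\Lambda'\ge b_i+\Lambda$. Assign $S$ to the new species. The resulting partition belongs to $\C$, and its energy is
\[
c+\big[\sigma_i\big(P(A_i\setminus S)-P(A_i)\big)+(b_i+\Lambda)|S|\big]+\sigma_{k+1}P(S).
\]
The bracket is negative, so the energy is less than $c$ when $\sigma_{k+1}$ is small. Every partition in $\C$ with $|A_{k+1}|=0$ has energy at least $c$, and hence cannot be a minimizer.
\end{proof}

\begin{proposition}\label{p:transfer}
Let $(\sigma,b)$ be coexisting. There is $\eta>0$ such that, for every small $\eps$, there are a neighbourhood $\mathcal O$ of the parameters \eqref{eq:par} and $\vk_0<\infty$ with the following property. For $(r,\beta)\in\mathcal O$ and $\vk\in[\vk_0,\infty]$, every minimizer of $I_\vk$ on $\{\rho\le\delta\}$ satisfies
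\begin{equation}\label{eq:good2}
\int_\Omega u_i\,dx>\eta\beta_i\ \text{ for }i=1,\dots,k,\qquad\rho(U)<\delta/2.
\end{equation}
In particular, it is a local minimizer of $I_\vk$, and a global one if $K=\emptyset$.
\end{proposition}
\begin{proof}
By compactness, there is $\eta>0$ such that $|A_i|\ge2\eta$ for all minimizers of $\PP$ on $\C$. A recovery sequence for such a minimizer eventually satisfies $\rho<\delta$. By Lemma \ref{l:gamma}, minimizers of $I_\infty$ on $\{\rho\le\delta\}$ can therefore accumulate, as $\eps\to0$, only at minimizers of $\PP$ on $\C$. This proves \eqref{eq:good2} for the parameters \eqref{eq:par}, $\vk=\infty$ and small $\eps$.

Fix such an $\eps$. Let $(r^n,\beta^n)$ tend to these parameters, let $\vk_n\in(0,\infty]$ tend to infinity, and let $U^n$ be constrained minimizers. In the variables $v_i=u_i/\beta_i$ the constraint does not depend on $n$. Compare $U^n$ with a constrained minimizer of the limit problem, which has no interaction energy. We find that $v_i^n$ is bounded in $H^1_0(\Omega)$ and that $v_i^nv_j^n\to0$ in $L^2$ for $i\ne j$. By lower semicontinuity, every weak limit is a constrained minimizer of the limit problem. Hence \eqref{eq:good2} holds for large $n$.
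\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{th:ball}}
Let $\Omega$ be centred at the origin. Let $u$ be the $i$-th component of a minimizer, and suppose that $\theta=|\{u>0\}|/|\Omega|\in(0,1)$. Its Schwarz symmetrization $u^*$ vanishes outside $\theta^{1/N}\Omega$, so $\tilde u(x)=u^*(\theta^{1/N}x)$ belongs to $H^1_0(\Omega)$. By the P\'olya--Szeg\H o inequality,
\[
\theta m_i\le\theta J_i(\tilde u)\le\int_\Omega\Big(\frac{\theta^{2/N}}2|\nabla u|^2-F_i(u)\Big)dx<J_i(u).
\]
Lemma \ref{l:excl} now applies.\qed

\subsection{Proof of Theorem \ref{th:global}}
We take $K=\emptyset$, so that $\C$ contains all partitions.

\smallskip\noindent{\bf Coexistence.} Assume (a), and fix $b_1$ with $h(\Omega)<b_1<P(\Omega)/|\Omega|$. For two species, put $\sigma_1=1$ and $b_2=0$. Both $(\Omega,\emptyset)$ and $(\emptyset,\Omega)$ have positive energy. If $A$ is a Cheeger set, then $(A,\Omega\setminus A)$ has energy
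\[
(h(\Omega)-b_1)|A|+\sigma_2P(\Omega\setminus A),
\]
which is negative for small $\sigma_2$. So there is a coexisting pair for two species. By Proposition \ref{p:add} there is one for every $k\ge2$. Proposition \ref{p:transfer} then gives (b) and the last assertion of the theorem.

\smallskip\noindent{\bf Necessity of (a).} Assume (b). Multiplying all $\beta_i$ by a common constant multiplies the minimizers by that constant. After relabelling and passing to a subsequence, we may thus assume that $r_1^n(\beta_1^n)^2=1\ge r_i^n(\beta_i^n)^2$ for all $i$. Write the parameters in the form \eqref{eq:par} with $\sigma_1^n=1$. Then $\eps_n\to0$ and $b_i^n\le0=b_1^n$, and we may assume that $\sigma^n\to\sigma\in(0,\infty)^k$.

Comparison with the first species alone gives $\PP_{\eps_n}(U^n)\le C$. All the contributions in \eqref{eq:Peps} are nonnegative, and each $|\omega_i^n|$ is bounded away from zero. Hence $b^n$ is bounded, and we may assume that it converges. By Lemma \ref{l:gamma}, the limit functional $\PP$ has a minimizer $\A$ with $|A_i|>0$ for all $i$.

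Suppose that $h:=h(\Omega)=P(\Omega)/|\Omega|$. Then
\[
\PP(\A)\ge\sum_i(\sigma_ih-b_i)|A_i|\ge\min_i(\sigma_ih-b_i)\,|\Omega|.
\]
The last quantity is the energy of a partition with a single nonempty set, so equality holds throughout. Thus $P(A_i)=h|A_i|$ for all $i$, and $\sum_iP(A_i)=P(\Omega)$. But $\sum_iP(A_i)=P(\Omega)+\sum_iP(A_i;\Omega)>P(\Omega)$, a contradiction.\qed

\subsection{Proof of Theorem \ref{th:ext}}
Write $h=h(\Omega)=P(\Omega)/|\Omega|$ and
\[
\mu_\eps=\frac1{|\Omega|}\min_{v\in H^1_0(\Omega)}\int_\Omega\Big(\frac{\eps^2}2|\nabla v|^2+W(v)\Big)dx,\qquad L_\eps(v)=E_\eps(v)-\mu_\eps|\{v>0\}|.
\]
Lemma \ref{l:gamma} with $k=1$ gives $\mu_\eps/\eps\to c_0h$. We claim that, for all small $\eps$,
\begin{equation}\label{eq:claim}
L_\eps(v)>0\quad\text{if }v\in H^1_0(\Omega),\ 0\le v\le1,\ 0<|\{v>0\}|<|\Omega|.
\end{equation}
For $\eps=r_i^{-1/2}$ we have $m_i=r_i\beta_i^2(\mu_\eps-\alpha)|\Omega|$, which is negative when $r_i$ is large. By \eqref{eq:J}, the claim gives the hypothesis of Lemma \ref{l:excl}. It therefore proves the assertion about $\En$.

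Suppose that $v=v_\eps$ violates \eqref{eq:claim} along a sequence $\eps\to0$. Fix $b\in(\max H_\Omega,h)$, put $\gamma=c_0(h-b)/2$, and define $s_\eps\in(0,1)$ by $W(s_\eps)=\gamma\eps$.

\smallskip\noindent{\bf Step 1.} Along a subsequence, $|\{v\le s_\eps\}\cap\Omega|\to0$.

Let $V=|\{v>0\}|$. Since $E_\eps(v)\le\mu_\eps V\le C\eps V$, we have $|\{v>1/2\}|\ge V/2$ for small $\eps$. By \eqref{eq:MM} and the isoperimetric inequality, $CV\ge cV^{(N-1)/N}$, so $V$ is bounded away from zero. The limit set $A$ in \eqref{eq:comp} then satisfies $|A|>0$ and $P(A)\le h|A|$. By assumption $A=\Omega$, and hence $v\to1$ in $L^1(\Omega)$.

For fixed $\tau\in(0,1)$,
\[
(c_0P(\Omega)+o(1))\,\eps\ge E_\eps(v)\ge\eps\int|\nabla\Phi(v\wedge\tau)|\,dx+\gamma\eps\,|\{\tau\le v\le s_\eps\}|.
\]
The lower limit of the integral is at least $\Phi(\tau)P(\Omega)$, and $|\{v<\tau\}\cap\Omega|\to0$. Therefore
\[
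\limsup|\{v\le s_\eps\}\cap\Omega|\le\gamma^{-1}(c_0-\Phi(\tau))P(\Omega).
\]
Letting $\tau\to1$ proves Step 1.

\smallskip\noindent{\bf Step 2.} Construction of a barrier.

On $[0,s_\eps]$ define
\[
Q(s)=\gamma\eps+b\eps\int_s^{s_\eps}\sqrt{2W},\qquad\text{so that}\quad W(s)-Q(s)=\int_s^{s_\eps}\big(g-b\eps\sqrt{2W}\big).
\]
For small $\eps$ we have $Q(0)\le c_0\eps(h+b)/2<\mu_\eps$. By (G2), both $g$ and $\sqrt W$ are comparable to $1-s$ on $[1/2,1]$, and $1-s_\eps$ is comparable to $\sqrt\eps$. On $[0,1/2]$, the difference $W-Q$ is bounded below by a positive constant. Hence $W(s)-Q(s)\ge c\sqrt\eps\,(s_\eps-s)$ on $[0,s_\eps]$. Put
\[
p=\sqrt{2(W-Q)},\qquad t(s)=\eps\int_0^s\frac{d\tau}{p(\tau)}.
\]
Then $p\le\sqrt{2W}$, $p(s_\eps)=0$ and $t(s_\eps)\le C\eps^{3/4}$.

With $d=\dist(\cdot,\partial\Omega)$, let $w=t^{-1}(\min\{d,t(s_\eps)\})$ in $\Omega$. This function is positive and belongs to $H^1_0(\Omega)$. It satisfies $\eps|\nabla w|=p(w)$ a.e., and $\{w>s\}=\Omega_{t(s)}$ for $0\le s<s_\eps$, in the notation of Lemma \ref{l:barrier}.

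\smallskip\noindent{\bf Step 3.} Comparison.

Let $y\in H^1_0(\Omega)$ with $0\le y\le s_\eps$. Writing $W=\frac12p^2+Q$ and arguing as in \eqref{eq:MM}, we get
\begin{align*}
L_\eps(y)\ge{}&\eps\int_0^{s_\eps}\Big(p(s)P(\{y>s\})-b\sqrt{2W(s)}\,|\{y>s\}|\Big)ds\\
&-(\mu_\eps-Q(0))\,|\{y>0\}|,
\end{align*}
with equality for $y=w$. Now take $y=v\wedge w$. Then $\{y>s\}=\Omega_{t(s)}\cap\{v>s\}$. By Steps 1 and 2, Lemma \ref{l:barrier} applies to these sets for a.e.\ $s<s_\eps$, once $\eps$ is small. Since $p\le\sqrt{2W}$, it shows that the integrand for $y$ is at least the integrand for $w$. Thus
\[
L_\eps(v\wedge w)\ge L_\eps(w)+(\mu_\eps-Q(0))\,|\Omega\setminus\{v>0\}|>L_\eps(w).
\]
Also $L_\eps(v\vee w)\ge0$, by the definition of $\mu_\eps$, because $v\vee w>0$ in $\Omega$. It follows that
\[
L_\eps(v)=L_\eps(v\vee w)+L_\eps(v\wedge w)-L_\eps(w)>0.
\]
This contradiction proves \eqref{eq:claim}.

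\smallskip\noindent{\bf Step 4.} Finite competition rate.

Fix the parameters. Minimizers of $I_\vk$ have negative energy, so they are nonzero. Suppose that $\vk_n\to\infty$ and that $U^n$ is a minimizer of $I_{\vk_n}$ with at least two nonzero components. As in Proposition \ref{p:transfer}, a subsequence converges weakly to a minimizer $U$ of $\En$ on $\U$. By Lemma \ref{l:excl} we may assume that $u_1>0$ a.e., and we may assume that $u_j^n\not\equiv0$ for a fixed $j\ne1$. Testing \eqref{eq:sys} with $u_j^n$ shows that $\phi_n=u_j^n/\|u_j^n\|_{L^2}$ satisfies
\[
\int_\Omega\big(|\nabla\phi_n|^2+\vk_n(u_1^n)^2\phi_n^2\big)dx\le C.
\]
A subsequence converges in $L^2$ to a function $\phi$ with $\|\phi\|_{L^2}=1$ and $u_1\phi=0$. This is impossible.\qed

\subsection{Proof of Theorem \ref{th:local}}$\;$

\smallskip\noindent{\bf Local minimizers.} Replacing $K$ by $K_t$ with $t$ small, we may assume that $\overline K\subset\Omega$. Fix
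\[
\max H_K<b'<b_1<\max H_\Omega,
\]
and let $\delta<|K|$ be given by Lemma \ref{l:barrier} for $b'$. Put $\mathcal F(A)=P(A)-b_1|A|$. Let $m$ be the minimum of $\mathcal F$ among the sets $A\subset\Omega$ with $|K\setminus A|\le\delta$, attained at $A^*$. For each such $A$, inequality \eqref{eq:submod} and Lemma \ref{l:barrier} give
\[
P(A\cup K)\le P(A)+P(K)-P(A\cap K)\le P(A)+b'|K\setminus A|.
\]
Consequently
\begin{equation}\label{eq:gap}
\mathcal F(A)\ge m+(b_1-b')|K\setminus A|.
\end{equation}
Moreover $\mathcal F(\Omega)>m$. Indeed, pushing $\partial\Omega$ inward with speed $\phi\ge0$, supported where $H_\Omega>b_1$, changes $\mathcal F$ at the rate $-\int_{\partial\Omega}(H_\Omega-b_1)\phi<0$.

Take two species with $\sigma_1=1$ and $b_2=0$. Every minimizer of $\PP$ on $\C$ satisfies $\mathcal F(A_1)\le m+\sigma_2P(\Omega\setminus A^*)$. For small $\sigma_2$ this forces $A_1\ne\Omega$. By \eqref{eq:gap} it also forces $|K\setminus A_1|<\delta/2$, and in particular $|A_1|>0$. So the pair is coexisting, and (i) follows from Propositions \ref{p:add} and \ref{p:transfer}.

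\smallskip\noindent{\bf The Lotka--Volterra system.} As in \cite{DD}, we use the equation for the difference of the densities. For $z\in H^1_0(\Omega)$ put
\[
J(z)=\En(z^+,z^-),\qquad f(z)=f_1(z^+)-f_2(z^-),\qquad\rho(z)=\rho(z^+,z^-).
\]
Let $\underline z$ and $\overline z$ minimize $J+\gamma\int_\Omega z$ and $J-\gamma\int_\Omega z$, respectively, on $\{\rho\le\delta\}$. For small $\gamma>0$ they take values in $[-2\beta_2,2\beta_1]$, by truncation. As $\gamma\to0$ they accumulate only at constrained minimizers of $J$. By \eqref{eq:good2}, we can fix $\gamma$ so that both change sign and satisfy $\rho<\delta/2$. Then
\[
-\Delta\underline z=f(\underline z)-\gamma,\qquad-\Delta\overline z=f(\overline z)+\gamma,\qquad\underline z,\overline z\in C^1(\overline\Omega).
\]
The functions $\underline z\wedge\overline z$ and $\underline z\vee\overline z$ satisfy the constraint. Using them as competitors in the two problems lowers the sum of the energies by $2\gamma\int_\Omega(\underline z-\overline z)^+$. Hence $\underline z\le\overline z$.

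Consider the Dirichlet problem for
\begin{equation}\label{eq:aux}
-\Delta y=f_1(y)-\vk\,y(y-\underline z).
\end{equation}
By Kato's inequality, $\underline z^+$ is a subsolution. Let $\tau=\vk^{-1/4}$ and $\hat y=\frac12\big(\underline z+\sqrt{\underline z^2+4\tau^2}\big)$. Then
\[
\underline z^+\le\hat y\le\underline z^++\tau,\qquad|\Delta\hat y|\le C/\tau,\qquad\vk\,\hat y(\hat y-\underline z)=\tau^{-2}.
\]
So $\hat y$ is a supersolution for large $\vk$, and \eqref{eq:aux} has a solution $y_1$ between $\underline z^+$ and $\hat y$. The function $y_2=y_1-\underline z$ lies between $\underline z^-$ and $\underline z^-+\tau$, and
\[
-\Delta y_2=f_2(y_2)-\vk y_1y_2+\gamma+O(\tau)>f_2(y_2)-\vk y_1y_2.
\]
Exchanging the species, we similarly obtain $w_1,w_2\ge0$, vanishing on $\partial\Omega$, with $w_1-w_2=\overline z$ and
\[
-\Delta w_1>f_1(w_1)-\vk w_1w_2,\qquad-\Delta w_2=f_2(w_2)-\vk w_1w_2.
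\]
None of these four functions is identically zero. Since $\overline z\ge\underline z$, the function $w_1$ is a positive supersolution of the logistic equation \eqref{eq:aux}, and hence $y_1\le w_1$. In the same way $y_2\ge w_2$.

Thus $(y_1,y_2)$ and $(w_1,w_2)$ are an ordered pair of strict sub- and supersolutions for the competitive order. On the order interval between them both components are nontrivial, and the semiflow of \eqref{eq:LV} is compact and strongly order preserving. Such an interval contains a stable equilibrium \cite{Mat,DH}. This proves (ii).\qed

\subsection{Proof of Theorem \ref{th:rigid}}$\;$

\smallskip\noindent{\bf Step 1.} Condition (B) in smooth domains.

Suppose that the compact set $M=\{H_\Omega=\max H_\Omega\}$ is negligible. Choose smooth functions $0\le\zeta_n\le1$ on $\partial\Omega$, equal to $1$ on $M$ and tending to zero in $L^N(\partial\Omega)$. Solve $-\Delta_{\partial\Omega}\psi_n+\psi_n=\zeta_n$ on $\partial\Omega$. Then $\psi_n\ge0$, and $\psi_n\to0$ uniformly by elliptic estimates. Let $\mathrm{II}$ be the second fundamental form. For large $n$, the function $\psi=\psi_n$ satisfies
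\[
\Delta_{\partial\Omega}\psi+|\mathrm{II}|^2\psi=-1+(1+|\mathrm{II}|^2)\psi<0\qquad\text{on }M.
\]
Moving $\partial\Omega$ inward by $t\psi$ produces a subdomain whose mean curvature is
\[
H_\Omega+t\big(\Delta_{\partial\Omega}\psi+|\mathrm{II}|^2\psi\big)+O(t^2).
\]
For small $t>0$ this is everywhere smaller than $\max H_\Omega$. Hence (B) holds.

\smallskip\noindent{\bf Step 2.} (a) implies (b).

If $\partial\Omega$ is connected and analytic, then $H_\Omega$ is not constant, by Alexandrov's theorem. By analyticity $M$ is negligible, and Step 1 applies.

If $\Omega$ is planar, convex and $C^2$, let $\ell=1/\max H_\Omega$. By Blaschke's rolling theorem, $\overline\Omega$ is the Minkowski sum of a disc of radius $\ell$ and a compact convex set; see \cite[Section 3.2]{Sc}. This set is not a point, since $\Omega$ is not a disc. It is not a segment, since a stadium is not $C^2$. So it has interior points, and $\Omega$ contains a disc $K$ of radius greater than $\ell$.

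By Theorem \ref{th:local}, (b) implies (c), and (c) trivially implies (d).

\smallskip\noindent{\bf Step 3.} (d) fails in a ball.

This is the classical one-sign property of stable solutions \cite{LN}. We include the argument because $f(z)=f_1(z^+)-f_2(z^-)$ need not be differentiable at zero. Let $\Omega$ be centred at the origin, and let $(u_1,u_2)$ be a local minimizer on $\U$. Then $z=u_1-u_2$ is a local minimizer of $J(z)=\En(z^+,z^-)$. It is bounded, by truncation at large levels, and so it is a classical solution of $-\Delta z=f(z)$.

Let $z_1$ be obtained from $z$ by a small rotation. The functions $z\vee z_1$ and $z\wedge z_1$ are close to $z$, and their energies add up to $2J(z)$. Hence they are local minimizers, and therefore solutions. By the strong maximum principle, $z$ and $z_1$ are ordered. They have the same integral, so they coincide. Thus $z$ is radial.

If $z$ changes sign, then $z'(\ell)=0$ at some interior radius $\ell>0$. By uniqueness for the radial equation, the zeros of $z$ are simple and $z$ is not constant on $B_\ell$. Let $\phi=z'(|x|)\chi_{B_\ell}$. Differentiating the radial equation and testing with $\phi$ gives
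\[
\frac{d^2}{dt^2}\Big|_{t=0}J(z+t\phi)=\int_\Omega\big(|\nabla\phi|^2-f'(z)\phi^2\big)dx=-(N-1)\int_\Omega\frac{\phi^2}{|x|^2}\,dx<0.
\]
This contradicts local minimality. Hence $u_1\equiv0$ or $u_2\equiv0$.\qed

\begin{thebibliography}{99}

\bibitem{AC} F. Alter and V. Caselles, \emph{Uniqueness of the Cheeger set of a convex body}, Nonlinear Anal. 70 (2009), 32--44.

\bibitem{ACC} F. Alter, V. Caselles and A. Chambolle, \emph{A characterization of convex calibrable sets in $\R^N$}, Math. Ann. 332 (2005), 329--366.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{Ba} S. Baldo, \emph{Minimal interface criterion for phase transitions in mixtures of Cahn--Hilliard fluids}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990), 67--90.

\bibitem{BCG} A. Braides, S. Conti and A. Garroni, \emph{Density of polyhedral partitions}, Calc. Var. Partial Differential Equations 56 (2017), no. 2.

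\bibitem{BV} D. Bucur and B. Velichkov, \emph{Multiphase shape optimization problems}, SIAM J. Control Optim. 52 (2014), 3556--3591.

\bibitem{CF1} M. Conti and V. Felli, \emph{Coexistence and segregation for strongly competing species in special domains}, Interfaces Free Bound. 10 (2008), 173--195.

\bibitem{CF2} M. Conti and V. Felli, \emph{Minimal coexistence configurations for multispecies systems}, arXiv:0812.2376.

\bibitem{CF3} M. Conti and V. Felli, \emph{Global minimizers of coexistence for competing species}, arXiv:1002.5003.

\bibitem{CTV} M. Conti, S. Terracini and G. Verzini, \emph{A variational problem for the spatial segregation of reaction-diffusion systems}, Indiana Univ. Math. J. 54 (2005), 779--815.

\bibitem{DD} E. N. Dancer and Y. Du, \emph{Competing species equations with diffusion, large interactions, and jumping nonlinearities}, J. Differential Equations 114 (1994), 434--475.

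\bibitem{DG} E. N. Dancer and Z. M. Guo, \emph{Some remarks on the stability of sign changing solutions}, Tohoku Math. J. 47 (1995), 199--225.

\bibitem{DH} E. N. Dancer and P. Hess, \emph{Stability of fixed points for order-preserving discrete-time dynamical systems}, J. Reine Angew. Math. 419 (1991), 125--139.

\bibitem{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{Fi} R. Finn, \emph{Equilibrium Capillary Surfaces}, Springer, 1986.

\bibitem{G1} E. Giusti, \emph{On the equation of surfaces of prescribed mean curvature}, Invent. Math. 46 (1978), 111--137.

\bibitem{G2} E. Giusti, \emph{Minimal Surfaces and Functions of Bounded Variation}, Birkh\"auser, 1984.

\bibitem{KW} K. Kishimoto and H. F. Weinberger, \emph{The spatial homogeneity of stable equilibria of some reaction-diffusion systems on convex domains}, J. Differential Equations 58 (1985), 15--21.

\bibitem{KS} R. V. Kohn and P. Sternberg, \emph{Local minimisers and singular perturbations}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 69--84.

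\bibitem{KoW} P.-Z. Kow and C.-H. Wu, \emph{A variational model with finite carrying capacity for segregated multi-species populations in the whole Euclidean space}, arXiv:2610.33996.

\bibitem{LT} Z. Li and S. Terracini, \emph{Multiple positive solutions near segregated profiles in Lotka--Volterra competition systems with asymmetric interactions}, arXiv:2611.33975.

\bibitem{LN} C.-S. Lin and W.-M. Ni, \emph{A counterexample to the nodal domain conjecture and a related semilinear equation}, Proc. Amer. Math. Soc. 102 (1988), 271--277.

\bibitem{Mag} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{Mat} H. Matano, \emph{Existence of nontrivial unstable sets for equilibriums of strongly order-preserving systems}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 30 (1984), 645--673.

\bibitem{MM} H. Matano and M. Mimura, \emph{Pattern formation in competition-diffusion systems in nonconvex domains}, Publ. Res. Inst. Math. Sci. 19 (1983), 1049--1079.

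\bibitem{Mo} L. Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Rational Mech. Anal. 98 (1987), 123--142.

\bibitem{ORS} N. C. Owen, J. Rubinstein and P. Sternberg, \emph{Minimizers and gradient flows for singularly perturbed bi-stable potentials with a Dirichlet condition}, Proc. Roy. Soc. London Ser. A 429 (1990), 505--532.

\bibitem{Sc} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Sw} G. Sweers, \emph{A sign-changing global minimizer on a convex domain}, in Progress in Partial Differential Equations: Elliptic and Parabolic Problems, Pitman Res. Notes Math. Ser. 266, Longman, 1992, 251--258.

\end{thebibliography}

\end{document}
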